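\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Universality for toric Calabi-Yau 3-folds]{Universality and failure of saturation for Gromov-Witten invariants of toric Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of solutions of any Boolean circuit is a genus-zero Gromov-Witten invariant of a crepant resolution of $\bC^3/(\bmu_r\times\bmu_r)$, in a curve class that can be written down in polynomial time. Hence, in every genus, the Gromov-Witten invariants of toric Calabi-Yau 3-folds are \#P-hard to compute and their nonvanishing is NP-hard to decide. We also prove that the first nonzero Gopakumar-Vafa invariant on a ray in the interior of the infinity cone can occur at an arbitrarily large multiple of the primitive class.
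\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Consider a smooth Calabi-Yau 3-fold $X$ and a curve class $\beta$. The \emph{Gromov-Witten invariant} $N_{g,\beta}$ is the virtual number of genus-$g$ stable maps to $X$ in class $\beta$. The \emph{Gopakumar-Vafa invariants} $n_{g,\beta}$ \cite{GV98} are defined by
$$
  \sum_{\beta\neq 0}\sum_{g\ge0} N_{g,\beta}\,u^{2g-2}Q^\beta
  =\sum_{\beta\neq0}\sum_{g\ge0}\sum_{k\ge1}\frac{n_{g,\beta}}{k}\Big(2\sin\frac{ku}{2}\Big)^{2g-2}Q^{k\beta}.
$$
For toric $X$, there are two exact solutions of the theory. One is the \emph{topological vertex} \cite{AKMV05,LLLZ09,MOOP11}. The other is \emph{topological recursion} on the mirror curve, conjectured in \cite{BKMP09} and proved in \cite{EO15,FLZ20}. Fang-Liu-Yu-Zong \cite{FLYZ26} recently extended the latter to open invariants with arbitrary collections of Aganagic-Vafa branes.

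Both solutions produce generating functions. To extract a single invariant, one has to take a logarithm or invert a mirror map, and this becomes expensive when there are many K\"ahler parameters (see \cite{DKM24} for the compact case). Two basic questions therefore remain. Is there an efficient formula for an individual invariant? Is there a simple description of the classes whose invariants are nonzero?

Representation theory offers two possible models. Littlewood-Richardson coefficients satisfy \emph{saturation} \cite{KT99}: they are nonzero exactly at the lattice points of a cone, and this can be tested in polynomial time \cite{MNS12}. Kronecker coefficients violate saturation, and their nonvanishing is NP-hard \cite{IMW17}. For curve counts, the natural cone is the following. A ray $\bR_{\ge0}\beta$ is \emph{potent} if $n_{0,k\beta}\neq0$ for infinitely many $k$, and the \emph{infinity cone} is the closed convex cone spanned by the potent rays \cite{DKM21,GHM23}.

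In this paper, we show that toric Calabi-Yau 3-folds follow the second model. Their invariants contain every counting problem in the class \#P, and saturation fails by an unbounded amount.

\subsection{Main results}
For an even integer $r>0$, let $Y_r$ be the projective crepant resolution of $\bC^3/(\bmu_r\times\bmu_r)$ defined in Section \ref{sect:Resolution}. For a Boolean circuit $C(y,z)$ with inputs $y\in\{0,1\}^p$ and $z\in\{0,1\}^q$, let
$$
  f_C(y)\coloneqq\#\{z\in\{0,1\}^q : C(y,z)=1\}.
$$

\begin{theorem}[={\bf Theorem \ref{thm:Universal}}]\label{thm:MainA}
There is a polynomial-time algorithm which, given $C$, produces $r$ and linearly independent classes $\gamma_1,\dots,\gamma_p\in H_2(Y_r;\bZ)$, together with a class $\beta_0$, with the following property. For all $y\in\{0,1\}^p$, the class $\beta(y)=\beta_0+\sum_i y_i\gamma_i$ is primitive and
$$
  \sum_{g\ge0}N_{g,\beta(y)}\,u^{2g-2}=\frac{f_C(y)}{(2\sin(u/2))^2}.
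$$
That is, $n_{0,\beta(y)}=f_C(y)$ and $n_{g,\beta(y)}=0$ for $g>0$. The integer $r$ is polynomially bounded in the size of $C$, and $|D\cdot\beta(y)|\le4$ for every prime toric divisor $D$.
\end{theorem}

In particular, \emph{every} function $\{0,1\}^p\to\bZ_{\ge0}$ is the table of genus-zero invariants on an affine cube of curve classes. Counting the solutions of a circuit is \#P-complete \cite{Val79}, and deciding whether one exists is NP-complete. Since each $u^{2g-2}$ has a nonzero coefficient in $(2\sin(u/2))^{-2}$, we obtain the first part of the following statement. The second part is Proposition \ref{prop:Disk}.

\begin{corollary}\label{cor:Hard}
Fix $g\ge0$. Given $r$ and the intersection numbers of $\beta$ with the toric divisors, all in unary, it is \#P-hard to compute $N_{g,\beta}(Y_r)$ and NP-hard to decide whether it is nonzero. The same holds for the disk invariants of winding one of an outer Aganagic-Vafa brane in $Y_r$.
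\end{corollary}

Our second theorem concerns a single ray.

\begin{theorem}[={\bf Theorem \ref{thm:Gap}}]\label{thm:MainB}
For every odd $k\ge3$, there exist a smooth semi-projective toric Calabi-Yau 3-fold $X$ and a primitive effective class $\beta$ in the interior of its infinity cone such that
$$
  n_{g,j\beta}=0\quad\text{for all } g\ge0 \text{ and } 1\le j<k,\qquad n_{0,k\beta}\neq0.
$$
\end{theorem}

\subsection{Remarks on the statements}

\subsubsection{The invariants}
The moduli spaces of stable maps in the two theorems are proper. The invariants are thus degrees of virtual classes, with no insertions, and do not depend on torus weights or framings.

\subsubsection{Earlier hardness results}
The closest results we know are in representation theory. Narayanan \cite{Nar06} proved that Littlewood-Richardson coefficients, which are degree-zero invariants of Grassmannians, are \#P-complete for input in binary. Our two theorems are counterparts of the NP-hardness and the holes found for Kronecker coefficients by Ikenmeyer-Mulmuley-Walter \cite{IMW17}. In Corollary \ref{cor:Hard}, the dimension is three and the degree of the curve is polynomially bounded.

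\subsubsection{Mirror symmetry}
The mirror curve of $Y_r$ is a plane curve of degree $r$, and the mirror map is an explicit hypergeometric series. By \cite[Theorem 1.1]{FLYZ26}, the disk invariants in Corollary \ref{cor:Hard} are, up to known roots of unity, Taylor coefficients in flat coordinates of the logarithm of a coordinate on this curve. Unless $\mathrm{P}=\mathrm{NP}$, no rearrangement of the vertex or of the recursion decides in polynomial time whether such a coefficient vanishes.

\subsubsection{The weak gravity conjecture}
For compact Calabi-Yau 3-folds, computations suggest that the invariants are nonzero at every lattice point of certain cones of movable classes \cite{AHR21,GHM23}. Theorem \ref{thm:MainB} does not contradict this, since $X$ is noncompact. It shows that no such statement holds on the infinity cones of toric Calabi-Yau 3-folds, even if one allows multiples of bounded size.

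\subsection{Remarks on the proof}
The 3-fold $Y_r$ contains a square grid of disjoint surfaces $\bP^1\times\bP^1$, with neighbors joined by $(-1,-1)$-curves. The class $\beta$ determines how many of these curves a stable map uses, and it singles out a set of surfaces that the map has to visit. When there are just enough curves to connect these surfaces, localization \cite{GP99} gives a sum over spanning trees (Theorem \ref{thm:Tree}). The weights are invariants of a local del Pezzo surface, by a flop of the kind used in \cite{KM08,LLW11}.

For Theorem \ref{thm:MainB}, we choose $\beta$ so that $k\beta$ is the first multiple with enough curves. For Theorem \ref{thm:MainA}, we use a chain of curves that has two positions in the same homology class as a switch, and we assemble such switches into a circuit. The assembly borrows two ideas from complexity theory: flows with equality constraints \cite{Sah74} and crossover gadgets \cite{Lic82}.

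\subsection{Future work}
Our tree formula applies only to the classes that we call tight. We do not obtain a cancellation-free formula for general classes, and we do not prove that nonvanishing lies in NP. We also do not determine the invariants of $j\beta$ for $j>k$ in Theorem \ref{thm:MainB}. It would be interesting to know which subsets of $\bZ_{>0}$ occur as the support of a ray.

\subsection{Outline of the paper}
Section \ref{sect:Geometry} describes the curves in $Y_r$, and Section \ref{sect:Tree} proves the tree formula. Theorem \ref{thm:MainB} is proved in Section \ref{sect:Gap}. Section \ref{sect:Networks} turns circuits into plane switching networks. Section \ref{sect:Universal} realizes these networks by curve classes and proves Theorem \ref{thm:MainA}.

\section{Geometry of the crepant resolutions}\label{sect:Geometry}
In this section, we define $Y_r$ and record the relations among its torus-invariant curves. The ground field is $\bC$.

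\subsection{The triangulation}\label{sect:Resolution}
Let $\Delta_r=\{x\in\bR^2: x_1,x_2\ge0,\ x_1+x_2\le r\}$. Cut it along the lines $x_1\in\bZ$, $x_2\in\bZ$, and the \emph{diagonals} $x_1\pm x_2\in2\bZ$. This is a unimodular triangulation, and it is regular because it comes from a line arrangement. Let $Y_r$ be the toric variety of the cone over it.

For $m\in\Delta_r\cap\bZ^2$, let $D_m$ be the corresponding divisor. We write a curve class as $\beta=\sum_m\beta_m\delta_m$ with $\beta_m=D_m\cdot\beta$. This identifies $H_2(Y_r;\bZ)$ with the lattice defined by $\sum\beta_m=0$ and $\sum\beta_m m=0$. For a function $\varphi$ on $\bZ^2$, we put $\langle\varphi,\beta\rangle=\sum_m\varphi(m)\beta_m$. Triangles correspond to torus-fixed points, and interior edges to compact invariant curves.

\subsection{Sites, links, and rulings}
A \emph{site} is a lattice point $c$ with $x_1+x_2$ odd. Every triangle has exactly one site as a vertex. For an interior site, $D_c\cong\bP^1\times\bP^1$. Let $e_1,e_2$ be the standard basis of $\bZ^2$. There are two kinds of compact invariant curves.
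\begin{itemize}
\item A \emph{ruling} at $c$ is dual to an edge containing $c$. It lies in $D_c$, and its class is one of
$$
  A_c=\delta_{c+e_1}+\delta_{c-e_1}-2\delta_c,\qquad B_c=\delta_{c+e_2}+\delta_{c-e_2}-2\delta_c.
$$
\item A \emph{link} $e$ is dual to an edge $mm'$ on a diagonal. It joins $D_c$ to $D_{c'}$, where $c,c'$ are the other two corners of the unit square with diagonal $mm'$. Its normal bundle is $\cO(-1)^{\oplus2}$, and its class is
$$
  E_e=E_{cc'}=\delta_c+\delta_{c'}-\delta_m-\delta_{m'}.
$$
\end{itemize}
The four links at $c$ start at the four fixed points of $D_c$.

We label the site $(x_1,x_2)=(i+j+1,\,i-j)$ by its \emph{grid coordinates} $(i,j)$. Sites and links then form the standard square grid $G$ on $\bZ^2$. A link is \emph{horizontal} if it changes $i$ and \emph{vertical} if it changes $j$. For a set $V$ of sites, $G[V]$ denotes the induced subgraph. Unless stated otherwise, a finite configuration in $G$ is translated into $\Delta_r$, away from the boundary, with $r$ large enough.

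\begin{lemma}\label{lem:Linear}
Let $\beta=\sum_e d_eE_e+\sum_c(a_cA_c+b_cB_c)$.
\begin{enumerate}
\item For every site $c$, we have $\beta_c=\sum_{e\ni c}d_e-2(a_c+b_c)$.
\item For a diagonal $L$, the sum $w_L(\beta)$ of the $d_e$ over the links crossing $L$ depends only on $\beta$.
\item The classes $A_c$, $B_c$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. If $L$ is given by $x_1\pm x_2=2t$, then $w_L(\beta)=\langle\varphi,\beta\rangle$ for $\varphi=\max(x_1\pm x_2-2t,0)$, which proves (2). For (3), suppose that $\sum(a_cA_c+b_cB_c)=0$. Then $b_c=-a_c$ by (1). If some $a_c\ne0$, choose such a $c$ with $x_1$ maximal. The coefficient of $\delta_{c+e_1}$ is then $a_c$, a contradiction.
\end{proof}

By (2), the total degrees $h(\beta)$ on horizontal links and $v(\beta)$ on vertical links are well defined. We put $\ell(\beta)=h(\beta)+v(\beta)$. For a set $T$ of links, we write $[T]=\sum_{e\in T}E_e$.

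\subsection{Relations}
Let $m$ be a lattice point which is not a site. Its neighbors $W=m-e_1$, $N=m+e_2$, $S=m-e_2$, $O=m+e_1$ are sites, with grid coordinates $(i,j)$, $(i+1,j)$, $(i,j+1)$, $(i+1,j+1)$. The definitions give
\begin{align}
  E_{WN}+A_N+E_{NO}&=\delta_W+\delta_O-2\delta_m=E_{WS}+A_S+E_{SO},\label{eqn:FlipA}\\
  E_{SW}+B_W+E_{WN}&=\delta_S+\delta_N-2\delta_m=E_{SO}+B_O+E_{ON}.\label{eqn:FlipB}
\end{align}

\begin{lemma}\label{lem:Relations}
\begin{enumerate}
\item Let $c_0,\dots,c_n$ be a path in $G$ in which every step increases $i$ or $j$. The class $\sum_{t=1}^{n}E_{c_{t-1}c_t}+\sum_{t=1}^{n-1}A_{c_t}$ depends only on $c_0$ and $c_n$.
\item Let $V$ be a rectangle in $G$, and let $d_e$ be integers on the links of $G[V]$. Suppose that they sum to zero along each diagonal and to an even number at each site. Then $\sum d_eE_e$ is an integer combination of the classes $A_c,B_c$ with $c\in V$.
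\end{enumerate}
\end{lemma}

\begin{proof}
Two paths as in (1) with the same ends differ by moves across unit squares, so (1) follows from \eqref{eqn:FlipA}.

For (2), we work modulo the rulings at sites of $V$. A unit square with sides $\mathsf b,\mathsf t,\mathsf l,\mathsf r$ (bottom, top, left, right) gives the relations $(\mathsf b-\mathsf t)\pm(\mathsf l-\mathsf r)=0$. Modulo $2$, the chain $d$ is a cycle, hence a sum of boundaries of unit squares. Subtracting one relation for each of these squares makes all $d_e$ even and keeps the sums along diagonals zero. What remains is an integer combination of the chains $2(\mathsf b-\mathsf t)$ and $2(\mathsf l-\mathsf r)$, and these vanish by the relations.
\end{proof}

\section{A spanning tree formula}\label{sect:Tree}
In this section, we express the invariants of certain classes as sums over spanning trees (Theorem \ref{thm:Tree}) and identify the weights (Proposition \ref{prop:Local}).

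\subsection{Tight classes}
Let $V(\beta)$ be the set of sites $c$ with $\beta_c\neq0$. We only consider classes for which $V(\beta)$ is nonempty and away from the boundary of $\Delta_r$. A connected curve in such a class meets a compact divisor. It therefore lies in the projective fiber of $Y_r\to\bC^3/(\bmu_r\times\bmu_r)$ over the origin, and $\Mbar_{g,0}(Y_r,\beta)$ is proper. We put
$$
  F_\beta(u)=\sum_{g\ge0}N_{g,\beta}u^{2g-2},\qquad P_\beta(u)=(2\sin(u/2))^2F_\beta(u).
$$

\begin{definition}
The class $\beta$ is \emph{tight} if $\ell(\beta)=|V(\beta)|-1\ge1$. A spanning tree $T$ of $G[V(\beta)]$ is \emph{admissible} for $\beta$ if
$$
  \beta=[T]+\sum_{c\in V(\beta)}(a_cA_c+b_cB_c)\qquad\text{with } a_c,b_c\in\bZ_{\ge0}.
$$
The $a_c,b_c$ are unique by Lemma \ref{lem:Linear}(3), and we define the \emph{local classes}
$$
  \gamma(T,c)\coloneqq a_cA_c+b_cB_c+\sum_{e\in T,\ e\ni c}E_e.
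$$
\end{definition}

\begin{lemma}\label{lem:Count}
If $\ell(\beta)<|V(\beta)|-1$, then $\Mbar_{g,0}(Y_r,\beta)$ is empty for all $g$. If $\beta$ is tight, then the links covered by a torus-fixed stable map of class $\beta$ form an admissible tree, and each is covered with total degree one.
\end{lemma}

\begin{proof}
If the moduli space is nonempty, it has a fixed point because it is proper. The image of a fixed map is a connected union of links and rulings which meets $D_c$ for all $c\in V(\beta)$. Its links thus form a connected subgraph of $G$ containing $V(\beta)$. Such a subgraph has at least $|V(\beta)|-1$ edges, with equality only for a spanning tree of $G[V(\beta)]$. The degrees on these edges add up to $\ell(\beta)$. Finally, by connectedness, rulings occur only at vertices of the subgraph.
\end{proof}

\subsection{Localization}

\begin{theorem}\label{thm:Tree}
For a tight class $\beta$, we have
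$$
  P_\beta=\sum_{T\ \mathrm{admissible}}\ \prod_{c\in V(\beta)}P_{\gamma(T,c)}.
$$
\end{theorem}

\begin{proof}
Virtual localization \cite{GP99} writes $F_\beta$ as a sum over connected decorated graphs $\Gamma$. The weight of $\Gamma$ is $1/|\mathrm{Aut}\,\Gamma|$ times a product of edge and vertex factors. An edge factor depends only on the invariant curve and the degree. A vertex factor depends only on the fixed point, the genus, and the adjacent edges.

Let $F^T_\beta$ be the sum over the graphs whose links form the admissible tree $T$. By Lemma \ref{lem:Count}, such a graph has exactly one edge over each $e\in T$. Since $T$ is a tree, deleting these edges leaves one connected graph $\Gamma_c$ over each $D_c$, of degree $(a_c,b_c)$. The graphs $\Gamma_c$, with their attaching vertices, can be chosen independently. Genera add, and $\mathrm{Aut}\,\Gamma$ is the product of the groups $\mathrm{Aut}\,\Gamma_c$. Hence
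$$
  u^2F_\beta^T=\prod_cH_c\prod_{e\in T}\omega_e,
$$
where $\omega_e$ is the edge factor and $H_c$ sums the weights of all $\Gamma_c$, each multiplied by $u^{2\,\mathrm{genus}}$.

The classes $\gamma(T,c)$ and $E_e$ are also tight, and each has a single admissible tree. Let $U_{e,c}$ be the generating series of a univalent vertex at the end of $e$ on $D_c$. The same reasoning gives
$$
  u^2F_{\gamma(T,c)}=H_c\prod_{e=cc'\in T}\omega_eU_{e,c'},\qquad
  u^2F_{E_e}=\omega_eU_{e,c}U_{e,c'}.
$$
Since $T$ has one more vertex than it has edges,
$$
  \prod_cF_{\gamma(T,c)}=F^T_\beta\prod_{e\in T}F_{E_e}.
$$
The degree-one series of a $(-1,-1)$-curve is $F_{E_e}=(2\sin(u/2))^{-2}$ \cite[Theorem 3]{FP00}. The formula follows by summing over $T$.
\end{proof}

\subsection{Local classes}
Let $\pi\colon S\to\bP^1\times\bP^1$ be the blowup at four general points, with exceptional classes $\varepsilon_1,\dots,\varepsilon_4$. It is a del Pezzo surface. We use the following known results.
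\begin{itemize}
\item[(F)] The flop of an invariant $(-1,-1)$-curve in a smooth toric Calabi-Yau 3-fold preserves $N_{g,\beta}$ for $\beta$ not a multiple of that curve. Classes are identified by their intersection numbers with toric divisors. This is \cite[Theorem 4.4]{KM08}, combined with the vertex formula \cite{LLLZ09,MOOP11}.
\item[(D)] Deformation equivalent smooth projective surfaces with nef anticanonical class have the same local Gromov-Witten invariants in classes of positive anticanonical degree \cite[Proposition 2.4]{KM09}.
\item[(E)] Let $M_\alpha$ be the moduli space of stable one-dimensional sheaves on $S$ with class $\alpha$ and $\chi=1$. It is smooth and projective, and $n_{0,\alpha}(K_S)=(-1)^{\alpha^2+1}e(M_\alpha)$; see \cite[Proposition 3.3]{CGKT20}, which relies on \cite{Tod12}. Its cohomology is generated by the K\"unneth components of the Chern classes of a universal sheaf \cite{Bea95,Mar07}, so it has no odd cohomology.
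\end{itemize}

\begin{proposition}\label{prop:Local}
Let $E_1,\dots,E_4$ be the classes of the links at a site $c$. Let $\gamma=aA_c+bB_c+\sum m_tE_t$, with nonnegative coefficients and $2a+2b>\sum m_t$. Put $\alpha=\pi^*(a,b)-\sum m_t\varepsilon_t$. Then $N_{g,\gamma}(Y_r)=N_{g,\alpha}(K_S)$ for all $g$. If $\alpha$ is nef and big, then
$$
  (-1)^{\alpha^2+1}\,n_{0,\gamma}>0.
$$
\end{proposition}

\begin{proof}
Let $Z\subset Y_r$ be the open toric subvariety given by the square $c+[-1,1]^2$. The function
$$
  \varphi=\max(|x_1-c_1|-1,0)+\max(|x_2-c_2|-1,0)
$$
pairs nonnegatively with every compact invariant curve, and positively with those dual to edges on the sides of this square. It pairs to zero with $\gamma$. Since $\gamma_c\neq0$, every fixed stable map of class $\gamma$ meets $D_c$ and therefore lies in $Z$.

Flopping the four links turns $Z$ into the canonical bundle of the blowup of $\bP^1\times\bP^1$ at its four fixed points. This surface has nef anticanonical class and deforms to $S$. The flops send $E_t$ to $-\varepsilon_t$ and $\gamma$ to $\alpha$. The first claim follows from (F) and (D).

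A nef and big class on $S$ is base point free, so it contains a smooth connected curve. A line bundle with $\chi=1$ on this curve is a point of $M_\alpha$. Then $e(M_\alpha)>0$, and (E) gives the second claim.
\end{proof}

\begin{lemma}\label{lem:Small}
Let $\gamma$ be the sum of $aA_c+bB_c$ and of $n$ distinct links at $c$. If $(n;a,b)$ is $(1;0,0)$, $(1;0,1)$, or $(3;1,1)$, then $P_\gamma=1$. If $n=3$ and $a+b=1$, then $P_\gamma=0$.
\end{lemma}

\begin{proof}
In the first case, $\gamma$ is a link. In the next two, $\alpha^2=K_S\cdot\alpha=-1$. The only curve in class $\alpha$ is then a $(-1)$-curve on $S$, which is a $(-1,-1)$-curve in $K_S$. In the last case, a fixed map would consist of the three links and one ruling, by Lemma \ref{lem:Count}. A ruling contains only two fixed points, so it cannot connect three links.
\end{proof}

\section{Failure of saturation}\label{sect:Gap}
In this section, we prove Theorem \ref{thm:MainB}. We fix an odd $k\ge3$ and put $d=2k-2$, which is divisible by $4$. Let $V=\{0,\dots,d\}^2$ in grid coordinates.

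\subsection{The 3-fold}
The triangles having a vertex in $V$ form a square bounded by four diagonals. Let $X\subset Y_r$ be the corresponding open toric subvariety. It is smooth, semi-projective, and Calabi-Yau. The space $H_2(X;\bQ)$ is spanned by the links of $G[V]$ and the rulings at sites of $V$.

The functions $w_L$ of the four bounding diagonals vanish on $H_2(X;\bZ)$. Hence a fixed stable map to $Y_r$, in a class $\beta\in H_2(X;\bZ)$ with $V(\beta)\ne\emptyset$, lies in $X$. The invariants of $X$ and $Y_r$ in such classes agree.

\subsection{Two sets of links}

\begin{lemma}\label{lem:TJ}
There are a spanning tree $T$ of $G[V]$ and a set $J$ of links of $G[V]$ such that each of the $2d$ diagonals passing through $G[V]$ is crossed $k$ times by $T$ and once by $J$, and such that $T$ and $J$ have the same vertices of odd degree.
\end{lemma}

\begin{proof}
To define $T$, join each $(i,j)\neq(0,0)$ to one neighbor. Join it to $(i-1,j)$ if $j=0$, or if $i,j\ge1$ and $i+j$ is even. Otherwise join it to $(i,j-1)$. This is a spanning tree, and it crosses each diagonal $1+d/2=k$ times. Interior sites have degree two. The sites of odd degree are
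\begin{itemize}
\item $(i,0)$ for even $i$ with $0<i<d$, and $(i,d)$ for all even $i$;
\item $(0,j)$ and $(d,j)$ for odd $j$.
\end{itemize}

To define $J$, let $0\le t<d$. Take the horizontal link between columns $t$ and $t+1$ in row $0$ if $t\equiv0,1\pmod4$, and in row $d$ otherwise. Take the vertical link between rows $t$ and $t+1$ in column $0$ if $t\equiv0,3\pmod4$, and in column $d$ otherwise. Since $4\mid d$, the sites of odd degree in $J$ are those listed above.
\end{proof}

\subsection{The gap}

\begin{theorem}\label{thm:Gap}
For $M$ sufficiently large, the class
$$
  \beta=[J]+M\sum_{c\in V}(A_c+B_c)
$$
is primitive, effective, and interior to the infinity cone of $X$. We have $n_{g,j\beta}=0$ for all $g$ and $1\le j<k$, and $n_{0,k\beta}<0$.
\end{theorem}

\begin{proof}
The class is effective by definition, and primitive because $w_L(\beta)=1$ for some $L$. For $j\ge1$, we have
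$$
  V(j\beta)=V,\qquad \ell(j\beta)=2dj,\qquad |V|-1=d(d+2)=2dk.
$$
By Lemma \ref{lem:Count}, all invariants of $j\beta$ vanish for $j<k$. In particular, $n_{0,k\beta}=N_{0,k\beta}$.

The class $k\beta$ is tight. Since $k$ is odd, Lemmas \ref{lem:TJ} and \ref{lem:Relations}(2) show that $k[J]-[T]$ is an integer combination of rulings at sites of $V$. So $T$ is admissible for $k\beta$ when $M$ is large.

For any admissible tree $T'$, the numbers $a_c-kM$ and $b_c-kM$ do not depend on $M$. There are finitely many trees, so we may assume that all $a_c,b_c\ge2$. Let $\nu_c\geq 1$ be the degree of $c$ in $T'$. The class $\alpha$ attached to $\gamma(T',c)$ is then primitive, nef, and big, with $\alpha^2=2a_cb_c-\nu_c$. By Proposition \ref{prop:Local}, $P_{\gamma(T',c)}(0)$ is nonzero of sign $(-1)^{\nu_c+1}$. The sum of the $\nu_c$ is even and $|V|$ is odd. Thus every term in Theorem \ref{thm:Tree} is negative at $u=0$, and $N_{0,k\beta}<0$.

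It remains to locate $\beta$. For each link $e$ of $G[V]$, choose an end $c(e)$. The classes
\begin{equation}\label{eqn:Potent}
  E_e+A_{c(e)}+B_{c(e)},\qquad 2A_c+B_c,\qquad A_c+2B_c\qquad(c\in V)
\end{equation}
span $H_2(X;\bQ)$. All their positive multiples correspond to nef and big classes on $S$, so they generate potent rays by Proposition \ref{prop:Local}. By Lemma \ref{lem:Relations}(2), two links crossing the same diagonal differ by a rational combination of rulings. Therefore
$$
  \beta=\frac1{d+1}\sum_e\big(E_e+A_{c(e)}+B_{c(e)}\big)+\sum_{c\in V}\big((M+s_c)A_c+(M+t_c)B_c\big)
$$
with $s_c,t_c\in\bQ$ independent of $M$. For large $M$, this is a combination of all the classes \eqref{eqn:Potent} with strictly positive coefficients. Hence $\beta$ is an interior point of the infinity cone.
\end{proof}

\section{Circuits and switching networks}\label{sect:Networks}
In this section, we convert a circuit into a connectivity problem in the plane. All drawings consist of horizontal and vertical segments. Only the order of the coordinates matters, so a drawing with polynomially many segments fits in a grid of polynomial size, with any fixed spacing.

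\subsection{Flow networks}

\begin{definition}
A \emph{flow network} is a finite directed graph with the following kinds of nodes:
\begin{itemize}
\item \emph{merges}, with two incoming arcs and one outgoing arc;
\item \emph{splits}, with one incoming arc and two outgoing arcs;
\item \emph{ties}, with two incoming and two outgoing arcs;
\item \emph{sources} and \emph{sinks}, each with one arc and a prescribed value in $\{0,1\}$.
\end{itemize}
The values of the sources and of the sinks must have the same sum. A \emph{flow} assigns $0$ or $1$ to each arc. It is conserved at merges and splits, is constant on the four arcs of each tie, and takes the prescribed values at sources and sinks. The network is \emph{plane} if it is drawn without crossings and the two incoming arcs of each tie are adjacent.
\end{definition}

\begin{lemma}\label{lem:Flow}
Given a circuit $C(y,z)$, one can construct in polynomial time a plane flow network with exactly $f_C(y)$ flows. Each $y_i$ is the value of one source and one sink, and the network does not otherwise depend on $y$.
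\end{lemma}

\begin{proof}
\emph{Step 1: equations.} We may assume that $C$ has only NOT and AND gates. We encode it by equations $a+b=c$ in $\{0,1\}$-valued variables, together with \emph{pins} that prescribe the value of a variable. The gate $b=\neg a$ becomes $a+b=o$, with $o$ pinned to $1$. The gate $c=a\wedge b$ becomes
$$
  c+a'=a,\qquad c+b'=b,\qquad a+b'=s
$$
with new variables $a',b',s$. For each $(a,b)$, this system has exactly one solution, and it has $c=a\wedge b$. We pin the inputs $y_i$ to their values and the output to $1$. By adding NOT gates, we may assume that every variable occurs. There are $f_C(y)$ solutions.

\emph{Step 2: a network.} For each variable, take a directed cycle of ties, one for each occurrence. Each tie has one free incoming and one free outgoing arc, and all these arcs carry a common value. For an equation $a+b=c$, merge the free outgoing arcs of $a$ and $b$ into the free incoming arc of $c$. Also split the free outgoing arc of $c$ into the free incoming arcs of $a$ and $b$. For a pin, attach a source and a sink with the prescribed value. Flows then correspond bijectively to solutions. Draw this network with a bounded number of segments for each arc, with the incoming arcs of each tie adjacent, and with only transversal double crossings.

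\emph{Step 3: exchanges.} We define an \emph{exchange} at a crossing of two arcs as follows. Smooth the crossing into two parallel tracks, respecting directions. Add an arc from the first track to the second and, further along, an arc from the second track to the first. Each new arc starts at a split and ends at a merge.

An exchange conserves the total flow. Suppose that the values at its four ends continue straight through the original crossing, so that the two tracks swap values. Then there is exactly one flow inside. Indeed, for incoming values $(0,0)$ or $(1,1)$, neither new arc can be used. For $(1,0)$, exactly the first is used, and for $(0,1)$, exactly the second.

\emph{Step 4: crossings.} Suppose that an arc $\xi$ crosses an arc $\eta$. Cut $\xi$, ending it at a tie just before $\eta$ and restarting it at a tie just after $\eta$. Join the two ties by three parallel arcs across $\eta$: two adjacent ones directed forward, and one directed backward. The incoming arcs of each tie are adjacent. Replace the three crossings by exchanges.

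In a flow, let $x,x'$ be the values at the two ties. By conservation, the value on $\eta$ changes by $2(x-x')$ as it passes the two forward arcs. This forces $x=x'$. The values then continue straight through all three exchanges, and the flow inside is unique. So this replacement removes the crossing and preserves the number of flows. We apply it to every crossing.
\end{proof}

\subsection{Switching networks}

\begin{definition}
A \emph{switching network} consists of disjoint disks in the plane, called \emph{switches}, and disjoint trees outside them with vertices of degree at most three, called \emph{conductors}. Each switch has six \emph{ports} on its boundary, divided into two triples of consecutive ports. Each port is a leaf of a conductor. A \emph{state} selects one triple in each switch and joins its three ports. The state is \emph{connected} if this joins all conductors together. The network is \emph{balanced} if
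$$
  \#\{\text{conductors}\}=2\,\#\{\text{switches}\}+1.
$$
\end{definition}

\begin{lemma}\label{lem:Switch}
From a plane flow network, one can construct in polynomial time a balanced switching network whose connected states correspond bijectively to the flows. The value of each source or sink only determines whether one segment of a conductor, called a \emph{joint}, is present.
\end{lemma}

\begin{proof}
\emph{Construction.} Draw a tree $R$ that crosses every arc transversally at least once and has a leaf next to every split, tie, source, and sink. At a tie, the leaf lies between an incoming and an outgoing arc. For $R$, one can take a vertical segment to the right of the drawing, with horizontal branches at distinct generic heights. Subdivide arcs by bivalent nodes, so that each arc meets $R$ exactly once.

At each crossing, cut both the arc and $R$, and insert a switch. Let $R',R''$ be the two adjacent pieces of $R$, each of which forks to reach two ports. In cyclic order, the triples are
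$$
  (R',\ \text{head half of the arc},\ R''),\qquad (R'',\ \text{tail half of the arc},\ R').
$$
We say that the arc has value $1$ if the first triple is selected, and value $0$ otherwise. In every state, all pieces of $R$ are joined together; we call their union the \emph{ground}. An arc of value $1$ grounds its head half, and an arc of value $0$ grounds its tail half.

At the nodes, we connect the half-arcs as follows.
\begin{itemize}
\item At a merge or a bivalent node, join them into one conductor.
\item At a split with half-arcs $\alpha_1,\alpha_2,\alpha_3$ in cyclic order, insert a switch with triples $(\zeta,\alpha_1,\alpha_2)$ and $(\alpha_3,R,\zeta)$. Here $\zeta$ is a new conductor joining two adjacent ports.
\item At a tie, insert a switch with triples $(R,\text{out},\text{out})$ and $(\text{in},\text{in},R)$.
\item At a source of value $1$ or a sink of value $0$, connect the half-arc to $R$ by a joint. At the other sources and sinks, leave it free.
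\end{itemize}

\emph{Connected states.} We count the value of a source as its inflow and the value of a sink as its outflow. We claim that, in a connected state, inflow is at least outflow at every node.

At a merge, a bivalent node, a source, or a sink, this inequality says exactly that the conductor there is grounded.

At a split, the first triple requires that $\alpha_3$ and one of $\alpha_1,\alpha_2$ be grounded by their arcs. The second triple requires this of $\alpha_1$ and $\alpha_2$. So at least two of the three half-arcs are grounded by their arcs, which is the inequality. Equality means that exactly two are, and then exactly one triple works.

At a tie, the first triple requires both incoming values to be $1$, and the second requires both outgoing values to be $0$. Either condition implies the inequality. Equality then forces all four values to agree, and in that case exactly one triple works.

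The sum of inflow minus outflow over all nodes is zero, so equality holds everywhere. Thus each connected state gives a flow, and each flow comes from exactly one connected state.

\emph{Balance.} If there are $s$ arcs, then $R$ is cut into $s+1$ pieces by $s$ switches. Therefore $\#\{\text{conductors}\}-2\#\{\text{switches}\}-1$ is the sum over all nodes of
$$
  \#\{\text{conductors there, other than pieces of } R\}-2\,\#\{\text{switches there}\}-\tfrac12(\text{valence}).
$$
This quantity is $0$ at ties and bivalent nodes, $-\frac12$ at merges, and $\frac12$ at splits. It is $\frac12-t$ at a source of value $t$ and $t-\frac12$ at a sink of value $t$. The terms $\pm t$ cancel by assumption. What remains at each node is half of the out-degree minus the in-degree, and these terms sum to zero.
\end{proof}

\section{Universality}\label{sect:Universal}
In this section, we attach a curve class to a balanced switching network and show that its invariant counts the connected states (Proposition \ref{prop:Realize}). We then prove Theorem \ref{thm:MainA} and its analog for disks. All coordinates are grid coordinates.

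\subsection{Layouts}
We draw the network in $G$. Each switch is a translate of the \emph{tile} in Figure \ref{fig:Tile}, which occupies $[-5,5]^2$ and is invariant under $(i,j)\mapsto(-i,-j)$. Its \emph{ring} is the cycle of the eight sites around the origin. The sites $\pm(1,1)$ are its \emph{poles}, and the other six sites of the ring are the ports. The ring consists of two \emph{routes} from pole to pole, each through one triple of ports. Three of the six conductor ends begin as
\begin{align*}
  &(-1,0),\ (-2,0),\ (-3,0),\ (-4,0),\ \dots\\
  &(-1,1),\ (-2,1),\ (-2,2),\ (-2,3),\ \dots\\
  &(0,1),\ (0,2),\ (0,3),\ (1,3),\ (2,3),\ \dots
\end{align*}
and the other three are their negatives. Outside the tiles, the bends, branch points, and free ends of conductors are far from each other and from the tiles. Segments that do not meet stay at distance at least three there.

\begin{figure}[htb]
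\begin{tikzpicture}[scale=0.45]
\draw[step=1,gray!25] (-5,-5) grid (5,5);
\draw[dashed,thick] (-1,-1) rectangle (1,1);
\foreach \t in {0,180}{\begin{scope}[rotate=\t]
\draw[very thick] (-1,0)--(-5,0) (-1,1)--(-2,1)--(-2,5) (0,1)--(0,3)--(5,3);
\foreach \i in {2,...,5}{\draw (-\i,0)--(-\i,-1); \filldraw[fill=white] (-\i,-1) circle (4pt);}
\foreach \j in {1,...,5}{\draw (-2,\j)--(-3,\j); \filldraw[fill=white] (-3,\j) circle (4pt);}
\foreach \i in {0,...,5}{\draw (\i,3)--(\i,4); \filldraw[fill=white] (\i,4) circle (4pt);}
\draw (0,2)--(1,2);
\filldraw[fill=white] (1,2) circle (4pt) (1,1) circle (4pt);
\fill (-1,0) circle (5pt) (-1,1) circle (5pt) (0,1) circle (5pt);
\end{scope}}
\end{tikzpicture}
\caption{The tile. The ring is dashed, the ports are black, and the poles and teeth are white.}
\label{fig:Tile}
\end{figure}

Next, we attach a new leaf, called a \emph{tooth}, to every site of degree two in a conductor. In the tile, the teeth are as follows, together with their negatives:
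\begin{itemize}
\item $(i,-1)$ at $(i,0)$ for $i\le-2$;
\item $(-3,j)$ at $(-2,j)$ for $j\ge1$;
\item $(1,2)$ at $(0,2)$, and $(i,4)$ at $(i,3)$ for $i\ge0$.
\end{itemize}
Elsewhere, we choose a tooth that is adjacent to no other site of the original conductors. Next to a bend, it goes on the outer side. On the bar of a T-shaped branching, it goes opposite the stem. The only exception is the first site on a stem, whose tooth we put in one of the two inner corners.

Let $H$ be the union of the rings and of the conductors with their teeth, and let $V$ be its vertex set. We call the teeth, poles, and free ends \emph{terminal} sites. The sites that are neither terminal nor ports are \emph{inner}; they have degree three in $H$.

For a state $s$, let $T_s$ consist of the conductors, with their teeth, and the selected routes. Define
\begin{equation}\label{eqn:Class}
  \beta\coloneqq[T_s]+\sum_{c\ \mathrm{inner}}(A_c+B_c)+\sum_{c\ \mathrm{port}}B_c+\sum_{c\ \mathrm{selected\ port}}A_c.
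\end{equation}
Both routes of a tile increase $i$ or $j$ at every step from $(-1,-1)$ to $(1,1)$. By Lemma \ref{lem:Relations}(1), \emph{the class $\beta$ does not depend on $s$}.

By Lemma \ref{lem:Linear}(1), $\beta_c$ is $1$ at terminal sites, $-1$ at the other sites of $V$, and $0$ at sites outside $V$. So $\beta$ is primitive and $V(\beta)=V$. A lattice point $m$ that is not a site receives $-1$ from at most four links and $+1$ from at most four rulings, so $|\beta_m|\le4$.

\subsection{Counting the trees}

\begin{proposition}\label{prop:Realize}
If the switching network is balanced, then $P_\beta$ is the number of its connected states.
\end{proposition}

\begin{proof}
With $\sigma$ switches and $2\sigma+1$ conductors, $T_s$ has
$$
  (|V|-2\sigma)-(2\sigma+1)+4\sigma=|V|-1
$$
links. Hence $\beta$ is tight, and $T_s$ is a spanning tree exactly when $s$ is connected. In that case, $T_s$ is admissible by \eqref{eqn:Class}, and it contributes $1$ to Theorem \ref{thm:Tree} by Lemma \ref{lem:Small}. Let $T$ be any admissible tree with nonzero contribution. We show that $T=T_s$ for some $s$.

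\emph{Step 1: the available links.} A terminal site has degree $1+2(a_c+b_c)$ in $T$. Degree three is excluded by Lemma \ref{lem:Small}, so terminal sites are leaves of $T$. Thus $T$ lies in the graph $H'$ obtained from $G[V]$ by deleting the links between two terminal sites. By construction, every link of $H'$ not in $H$ is a side of one of the following unit squares.
\begin{itemize}
\item[(I)] The squares $\pm\{(-1,0),(-1,1),(-2,1),(-2,0)\}$ in a tile.
\item[(II)] The squares $\pm\{(-2,0),(-2,1),(-3,1),(-3,0)\}$ in a tile. Their horizontal sides belong to conductors, and their vertical sides are not in $H$.
\item[(III)] The squares $\pm\{(0,2),(0,3),(1,3),(1,2)\}$ in a tile, and one square at each branching. Three of their sides belong to a conductor, and the fourth is not in $H$.
\end{itemize}

\emph{Step 2: parity.} Fix a state $s_0$. All degrees in $T$ and in $T_{s_0}$ are odd, so their symmetric difference is an edge-disjoint union of cycles in $H'$. Each of these cycles lies within a single tile or near a single branching. Otherwise, since the conductors form a forest, it would pass through an inner site on a straight stretch between such places. The two links along the stretch at that site would be missing from $T$, and the site and its tooth would be cut off.

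Within a tile, $H$ is connected and the ring is its only cycle. Near a branching, $H$ is a tree. In both cases, there are as many listed squares as links outside $H$, so the ring and the squares span the cycles of $H'$ there, modulo $2$. Adding a ring changes the state of its switch. Hence, modulo $2$,
$$
  T=T_s+(\text{a set of listed squares})
$$
for some state $s$.

\emph{Step 3: no square of type (I) occurs.} By symmetry, consider the one containing $(-1,0)$. If it occurs, the ports $(-1,0)$ and $(-1,1)$ are both detached from their conductors. If $s$ selects their route, the link between them is also removed, and $\{(-1,-1),(-1,0)\}$ is a component of $T$. If not, that link is added, and $\{(-1,0),(-1,1)\}$ is a component of $T$. Both are impossible.

\emph{Step 4: no other square occurs.} The squares of types (II) and (III) share no links with each other or with the rings. Adding one of them changes the numbers $(h,v)$ of horizontal and vertical links by $(-2,2)$, $(-2,0)$, or $(0,-2)$. In each case, $2h+v$ decreases. But both $T$ and $T_s$ have $h(\beta)$ horizontal and $v(\beta)$ vertical links, by Lemma \ref{lem:Linear}(2). Therefore $T=T_s$.
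\end{proof}

\subsection{The universality theorem}

\begin{theorem}\label{thm:Universal}
Given a circuit $C(y,z)$, one can construct in polynomial time a polynomially bounded $r$, a class $\beta_0$, and linearly independent classes $\gamma_1,\dots,\gamma_p$ in $H_2(Y_r;\bZ)$ such that, for all $y\in\{0,1\}^p$, the class $\beta(y)=\beta_0+\sum y_i\gamma_i$ is primitive, has $|\beta(y)_m|\le4$ for all $m$, and satisfies
$$
  P_{\beta(y)}=f_C(y).
$$
\end{theorem}

\begin{proof}
Lemmas \ref{lem:Flow} and \ref{lem:Switch} give, for each $y$, a balanced switching network with $f_C(y)$ connected states. These networks differ only in their joints. For each $i$, one joint is present exactly when $y_i=1$, and another exactly when $y_i=0$.

Choose one layout of polynomial size with all these joints present, each containing a long straight stretch. To remove a joint, delete the middle site of the stretch, its tooth, and the teeth of its two neighbors. The neighbors become free ends. This gives a layout for each $y$. Let $\beta(y)$ be its class \eqref{eqn:Class}.

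Removing a joint changes \eqref{eqn:Class} by a fixed nonzero class supported near that joint. So $\beta(y)$ is an affine function of $y$, and the $\gamma_i$ are nonzero with disjoint supports. The theorem now follows from Proposition \ref{prop:Realize}.
\end{proof}

\subsection{Disk invariants}
We use the open invariants of \cite[Section 3.4]{FLYZ26}, which are defined by localization.

\begin{proposition}\label{prop:Disk}
Given $C$ and $y$, one can construct in polynomial time a polynomially bounded $r$, an outer brane in $Y_r$, and a class in $H_2(Y_r;\bZ)$ whose disk invariant of winding one is $\pm f_C(y)$, for any generic framing.
\end{proposition}

\begin{proof}
Give the tree $R$ of Lemma \ref{lem:Switch} one more horizontal branch, pointing to the right. In the layout, we may assume that its free end is the only site with maximal $i$. Let $e$ be the link to this site. Place the layout so that $e$ crosses the side $x_1+x_2=r$ of $\Delta_r$ and all other sites are interior to $\Delta_r$. Then $e$ is a compact link in $Y_{r+4}$, where $N_{0,\beta(y)}=f_C(y)$. In $Y_r$, it is a noncompact leg, on which we put the brane.

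Every genus-zero localization graph for $\beta(y)$ contains $e$ once, ending at a univalent vertex, and the rest of the graph lies over $Y_r$. Replacing $e$ by a disk gives a bijection with the graphs for the disk invariant of winding one and class $\beta(y)-E_e$.

Let $\mathsf w$ be the tangent weight of $e$ at its fixed point in $Y_r$. The edge $e$ and its far vertex contribute $(-\mathsf w^{-2})(-\mathsf w)=\mathsf w^{-1}$. In \cite[Sections 3.4.3, 3.4.4]{FLYZ26}, the disk of winding one contributes $\pm\mathsf w^{-1}$, with a sign that depends only on the framing. All other factors agree. The disk invariant is therefore $\pm N_{0,\beta(y)}$.
\end{proof}

\end{document}
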